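\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fusion}[3]{{\binom{#3}{#1\;\;#2}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the fusion rules for\\[1ex] $M(1)^+$ and $V_L^+$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Abe--Dong--Li fusion rules for $M(1)^+$ and $V_L^+$ are proved, for every rank and every positive definite even lattice, by a single elementary argument. A degree count shows that each intertwining operator for the fixed point subalgebra extends to the whole vertex operator algebra.
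\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the vertex operator algebras $M(1)^+$ and $V_L^+$. They consist of the fixed points of the involution $\theta$ induced by $-1$ on a Heisenberg vertex operator algebra $M(1)$ and on the vertex operator algebra $V_L$ of a positive definite even lattice \cite{FLM}. Their irreducible modules are known from \cite{DN1,DN2,DN3,AD}. Their fusion rules were found by Abe \cite{A1,A2} in rank one and by Abe, Dong and Li \cite{ADL} in general. We give a new proof of both main theorems of \cite{ADL}, signs included (Theorems \ref{mainM} and \ref{mainL}).

The hard part of these theorems is the upper bound. In \cite{ADL} the bound for $M(1)^+$ is reduced, by a theorem on tensor products, to the rank one calculations with Frenkel--Zhu bimodules in \cite{A1}. The bound for $V_L^+$ then takes further long calculations. Later methods rest on substantial general theory. Quantum dimensions \cite{DJX} require rationality and the Verlinde formula. Galindo, Lentner and M\"oller \cite{GLM1,GLM2} describe the whole module category of $V_L^+$, using the classification of crossed extensions and McRae's equivariantization theorem \cite{M}. The latter presupposes a vertex tensor category of modules for the fixed point algebra. For $M(1)^+$ of rank one such a category is constructed in \cite{ALY}, with \cite{A1} as an input. It omits $M(1)(\theta)^\pm$, which are shown there not to be $C_1$-cofinite.

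Our argument runs as follows. Let $V$ be $M(1)$ or $V_L$, and take an intertwining operator for $V^+$. If $a,b\in V^-$, then $Y(a,z)b$ has coefficients in $V^+$. So the Jacobi identity for $V^+$ controls all the Taylor coefficients along $x=y$ of the correlation function of $Y(a,x)Y(b,y)$. Once singularities are cleared, the $n$-th coefficient is a polynomial of degree at most a constant minus $n$. Hence the Taylor series terminates (Lemma \ref{key}). It follows that the intertwining operator extends uniquely to $V$ (Theorem \ref{extension}). For $V$ itself one only has to solve linear equations for Heisenberg vacuum vectors, and this gives existence, uniqueness and the signs together. There is no induction on the rank and no calculation in Zhu's algebra, and neither cofiniteness nor tensor categories are used. Apart from the constructions in \cite{FLM} and basic formal properties of modules, we quote only the classification of irreducible modules, which tells us that our list is complete.

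Several ingredients come from earlier work. Theorem \ref{extension} is the statement that \cite{M} leads one to expect, and the corresponding lower bound for untwisted modules is due to Tanabe \cite{T}. The space $\D(W)$ below is Li's regular representation \cite{L2}, in the twisted form of Li and Sun \cite{LS}; we include a short proof of the properties needed. Lemma \ref{key} is an elementary instance of the principle of Grothendieck and Hironaka--Matsumura \cite{HM} that formal functions along an ample curve in a surface are algebraic, here for the diagonal of $\mathbb P^1\times\mathbb P^1$. The operators we arrive at are those of \cite{FLM,DL,ADL}. Twisted fusion rules for $M(1)$ and $V_{A_1}$ are also computed, with bimodules, in \cite{GLZ}.

Section 2 proves the extension theorem. Section 3 fixes notation for the two algebras and their modules. Sections 4 and 5 treat $M(1)^+$ and $V_L^+$. Signs $\pm$ are identified with $\pm1$ throughout.

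\section{Preliminaries and the extension theorem}

\subsection{Vertex operator algebras and modules}

In this section $V$ is a vertex operator algebra with an automorphism $\theta$ of order two and eigenspaces $V^\pm$. We assume that some $j\in V^-$ satisfies $j_nj=\delta_{n,1}\mathbf 1$ for $n\geq0$.

A \emph{weak module of twist $r$} is a weak $V$-module if $r=0$, and a weak $\theta$-twisted $V$-module if $r=\frac12$. Thus $Y(a,x)=\sum a_nx^{-n-1}$ has exponents in $\Z$ for $a\in V^+$ and in $r+\Z$ for $a\in V^-$. We call the modes $a_n$ \emph{even} and \emph{odd} in these two cases. We use the Jacobi identity in the following standard equivalent form (see \cite[Section 3]{BM}): for $a,b\in V$ and all large integers $k$,
\begin{align}
(x-y)^kY(a,x)Y(b,y)&=(x-y)^kY(b,y)Y(a,x),\label{loc}\\
z^kY(Y(a,z)b,y)&=\bigl((x-y)^kY(a,x)Y(b,y)\bigr)\big|_{x=y+z}.\label{prod}
\end{align}
Powers of $y+z$ are expanded in nonnegative powers of $z$. In particular, a linear map which commutes with the vertex operators of a generating set is a homomorphism.

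The substitution $x=y+z$ is defined and \emph{injective} on series in $x^{1/2},y^{1/2}$ whose exponents are all bounded below, or all bounded above. Indeed, it preserves total degree, each total degree contains finitely many monomials, and the series $(1+z/y)^i$ are linearly independent.

On a weak module of twist $r$ we have $[j_m,j_n]=m\delta_{m+n,0}$. So the odd modes $p=j_{1+r}/(1+r)$ and $q=j_{-1-r}$ satisfy
\begin{equation}\label{pq}
pq-qp=1.
\end{equation}
An \emph{involution} of a weak module $M$ is a linear map $\theta$ with $\theta^2=1$ and $\theta Y(a,x)\theta=Y(\theta a,x)$. Its eigenspaces are denoted by $M^\pm$.

\begin{lemma}\label{hom}
Let $M$ and $Z$ be weak modules of the same twist, let $M$ have an involution, and let $s=\pm$. Every $V^+$-homomorphism $\phi:M^s\to Z$ extends uniquely to a $V$-homomorphism $M\to Z$, by
\begin{equation}\label{formula}
\phi(w)=p\,\phi(qw)-q\,\phi(pw)\qquad(w\in M^{-s}).
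\end{equation}
\end{lemma}

\begin{proof}
The formula is forced by \eqref{pq}; take it as a definition. Let $a,b\in V^-$. By \eqref{prod} and the injectivity of the substitution, $\phi$ commutes on $M^s$ with $(x-y)^kY(a,x)Y(b,y)$. The factor $(x-y)^k$ can be cancelled, since on each vector the powers of $y$ are bounded below. Thus $\phi$ commutes on $M^s$ with products of two odd modes. For an odd mode $A$ we get
\begin{align*}
\phi(Aw)&=p\,\phi(qAw)-q\,\phi(pAw)=(pq-qp)A\phi(w)=A\phi(w)&&(w\in M^s),\\
A\phi(w)&=Ap\,\phi(qw)-Aq\,\phi(pw)=\phi(A(pq-qp)w)=\phi(Aw)&&(w\in M^{-s}).
\end{align*}
Finally, $M^{-s}=pM^s+qM^s$, and the commutator of an even and an odd mode is a sum of odd modes. So $\phi$ commutes with the even modes on $M^{-s}$ too.
\end{proof}

\subsection{Intertwining operators and fusion rules}

A \emph{module} $W$ is a weak module graded by finite-dimensional $L(0)$-eigenspaces, with weights bounded below in each coset of $\Z$. Let $W'$ be its graded dual and $\overline W=(W')^*$ the product of its weight spaces. Modes act on $\overline W$, and by transposition on $W'$. For $w'\in W'$, the powers of $x$ in $\langle w',Y(a,x)f\rangle$ are bounded above independently of $f\in\overline W$. By homogeneity, \eqref{loc} and \eqref{prod} remain valid between $w'$ and $f$.

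For $V^+$-modules $M^i$, let $N\fusion{M^1}{M^2}{M^3}$ be the fusion rule, that is, the dimension of the space of intertwining operators $\mathcal Y$ of this type. We recall two basic facts \cite{FHL,HL}. First,
\begin{equation}\label{sym}
N\fusion{M^1}{M^2}{M^3}=N\fusion{M^2}{M^1}{M^3}=N\fusion{M^1}{(M^3)'}{(M^2)'}.
\end{equation}
Second, the rule $F(u\otimes v)=\mathcal Y(u,1)v$ identifies intertwining operators with \emph{intertwining maps}. These are the linear maps $F:M^1\otimes M^2\to\overline{M^3}$ satisfying the Jacobi identity at $z=1$: for $a\in V^+$ and all $u,v,w'$, the series
\begin{equation}\label{three}
\begin{gathered}
\langle w',Y(a,x)F(u\otimes v)\rangle,\qquad \langle w',F(u\otimes Y(a,x)v)\rangle,\\
\langle w',F(Y(a,x-1)u\otimes v)\rangle
\end{gathered}
\end{equation}
are the expansions at $\infty$, $0$ and $1$ of one element of $\C[x^{\pm1},(x-1)^{-1}]$.

We next recall the regular representation \cite{L2,LS}. Put $R=\C[x^{\pm1/2},(x-1)^{-1}]$. When expanding at $x=1$ we take the branch of $x^{1/2}$ with value $1$ there.

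\begin{definition}
Let $W$ be a module of twist $r$. A vector $f\in\overline W$ is \emph{regular for $a\in V$} if there is an integer $k\ge0$ such that
\[
x^k(x-1)^k\langle w',Y(a,x)f\rangle\in\C[x^{1/2}]\qquad\text{for all }w'\in W'.
\]
Then $\langle w',Y(a,x)f\rangle$ is the expansion at $\infty$ of an element of $R$. Its expansion at $c\in\{0,1\}$ is denoted by $\langle w',Y^c(a,x-c)f\rangle$. This defines a lower truncated series $Y^c(a,x)f$ with coefficients in $\overline W$. Let $\D(W)$ be the space of vectors regular for every $a\in V$.
\end{definition}

\begin{lemma}\label{regular}
{\rm(1)} The $a\in V$ for which a given $f$ is regular form a vertex subalgebra.

{\rm(2)} $Y^1$ and $Y^0$ are commuting weak module structures on $\D(W)$, of twists $0$ and $r$ respectively.
\end{lemma}

\begin{proof}
Let $f$ be regular for $a$ and $b$. Take $k$ large and put $\rho(x)=x^k(x-1)^k$. The series
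\[
P=(x-y)^k\rho(x)\rho(y)\langle w',Y(a,x)Y(b,y)f\rangle
\]
has no negative powers of $y$, and its powers of $x$ are bounded above. By \eqref{loc} the same holds with $x$ and $y$ exchanged, so $P\in\C[x^{1/2},y^{1/2}]$. Hence $\langle w',Y(a,x)Y(b,y)f\rangle$ is the expansion of
\[
G(x,y)=\frac{P}{(x-y)^k\rho(x)\rho(y)}
\]
at $x=\infty$ and then at $y=\infty$. The product in the opposite order leads to the same $G$. By \eqref{prod},
\begin{equation}\label{iterate}
\langle w',Y(Y(a,z)b,y)f\rangle=G(y+z,y)\ \text{ expanded at }y=\infty .
\end{equation}
The coefficient of each power of $z$ in $G(y+z,y)$ has pole orders at $0$ and $1$ bounded independently of $w'$. This proves (1).

Let $f\in\D(W)$ and $c,c'\in\{0,1\}$. By definition, $\langle w',Y(a,x)Y^c(b,y-c)f\rangle$ is $G$ expanded at $x=\infty$ and $y=c$. Expansions at two different points commute. In the expansion of $G$ at $y=c$, each coefficient lies in $R$ and has pole orders at $0$ and $1$ bounded independently of $w'$. So $Y^c(b,y-c)f$ has coefficients in $\D(W)$, and
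\[
\langle w',Y^{c'}(a,x-c')Y^c(b,y-c)f\rangle
\]
is $G$ expanded first at $y=c$ and then at $x=c'$. If $c\neq c'$ the order of expansion is immaterial, so the two actions commute. If $c=c'$ it is immaterial after multiplication by $(x-y)^k$, which gives \eqref{loc} for $Y^c$. Setting $x=y+z$ and using \eqref{iterate} gives \eqref{prod} for $Y^c$. The conditions on the exponents and on $Y^c(\mathbf1,x)$ are clear.
\end{proof}

\subsection{Extension of intertwining operators}

Let $W^1,W^2,W^3$ be modules of twists $0,r,r$. Write $H\fusion{W^1}{W^2}{W^3}$ for the space of linear maps $F:W^1\otimes W^2\to\D(W^3)$ such that, for all $a\in V$,
\begin{equation}\label{H}
\begin{split}
F(Y(a,x)u\otimes v)&=Y^1(a,x)F(u\otimes v),\\
F(u\otimes Y(a,x)v)&=Y^0(a,x)F(u\otimes v).
\end{split}
\end{equation}
An involution of $W^3$ induces one of $\D(W^3)$, for both actions. So if all the $W^i$ have involutions, $\Theta F=\theta\circ F\circ(\theta\otimes\theta)$ defines an operator on this space with $\Theta^2=1$.

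\begin{theorem}\label{extension}
For $i=1,2,3$, let $W^i$ be a module of twist $r_i$ with an involution, and let $M^i=(W^i)^{s_i}$ with $s_i=\pm$.

{\rm(1)} If $r_1+r_2+r_3\notin\Z$, then $N\fusion{M^1}{M^2}{M^3}=0$.

{\rm(2)} If $r_1=0$ and $r_2=r_3$, then $N\fusion{M^1}{M^2}{M^3}$ is the multiplicity of the eigenvalue $s_1s_2s_3$ of $\Theta$ on $H\fusion{W^1}{W^2}{W^3}$.
\end{theorem}

The proof rests on the next lemma, in which the twists are arbitrary.

\begin{lemma}\label{key}
Let $F:M^1\otimes M^2\to\overline{W^3}$ be an intertwining map for $V^+$. Let $f=F(u\otimes v)$ and $a,b\in V^-$. Take $k\in\Z$, $l\in r_1+\Z$ and $m\in r_2+\Z$ sufficiently large, and put $\rho(x)=x^m(x-1)^l$. Then for every $w'\in(W^3)'$ the series
\[
\Phi_\infty=(x-y)^k\rho(x)\rho(y)\langle w',Y(a,x)Y(b,y)f\rangle,
\]
with $\rho$ expanded at $\infty$, is a polynomial in $x$ and $y$.
\end{lemma}

\begin{proof}
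Choose $k$ so that \eqref{loc} and \eqref{prod} hold on the three modules. Choose $l,m$ so that $x^lY(g,x)u$ and $x^mY(g,x)v$ are power series for $g=a,b$. Put
\begin{align*}
\Phi_0&=(x-y)^k\rho(x)\rho(y)\langle w',F(u\otimes Y(a,x)Y(b,y)v)\rangle,\\
\Phi_1&=(x-y)^k\rho(x)\rho(y)\langle w',F(Y(a,x-1)Y(b,y-1)u\otimes v)\rangle.
\end{align*}
Here $\rho$ is expanded at $0$ and $1$ respectively, with the same branch in both variables. By \eqref{loc} either vertex operator can be placed first. Therefore, for some $e\in\frac12\Z$,
\begin{equation}\label{bounds}
\Phi_0\in\C[[x,y]],\quad\Phi_1\in\C[[x-1,y-1]],\quad\Phi_\infty\in(xy)^e\,\C[[x^{-1},y^{-1}]].
\end{equation}

Now set $x=y+z$. By \eqref{prod}, $\Phi_\infty,\Phi_0,\Phi_1$ become the three series \eqref{three}, in the variable $y$, for $z^kY(a,z)b\in V^+[[z]]$, multiplied by the corresponding expansions of
\[
\rho(y+z)\rho(y)=y^{2m}(y-1)^{2l}\Bigl(1+\frac zy\Bigr)^m\Bigl(1+\frac z{y-1}\Bigr)^l .
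\]
As $2l$ and $2m$ are integers, this factor lies in $\C[y^{\pm1},(y-1)^{-1}][[z]]$. Hence for each $n\geq0$ the coefficients of $z^n$ in the three series are the expansions of one function $Q_n\in\C[y^{\pm1},(y-1)^{-1}]$.

By \eqref{bounds}, $Q_n$ has no pole at $0$ or $1$ and has degree at most $2e-n$. So $Q_n$ is a polynomial, and $Q_n=0$ for $n>2e$. Since the substitution is injective, $\Phi_\infty$ equals the polynomial $\sum_nQ_n(y)(x-y)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Let $F$ and $f$ be as in Lemma \ref{key}.

(1) The exponents of $x$ in $\Phi_\infty$ lie in $r_1+r_2+r_3+\Z$, so $\Phi_\infty=0$. Take $a=b=j$ and cancel the scalar factor in the field $\C((y^{-1/2}))((x^{-1/2}))$. We get $Y(j,x)Y(j,y)f=0$, and $f=0$ by \eqref{pq}.

(2) Take $a=j$ and any $b\in V^-$. Since $(x-y)^k\rho(x)$ is a unit of $\C[y]((x^{-1/2}))$, Lemma \ref{key} gives
\[
\rho(y)\langle w',j_nY(b,y)f\rangle\in\C[y]\qquad\text{for all $w'$ and $n$}.
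\]
The functionals $w'\circ j_n$ span $(W^3)'$ by \eqref{pq}, so $f$ is regular for $b$. By \eqref{three}, $f$ is also regular for every element of $V^+$. Thus the intertwining maps $M^1\otimes M^2\to\overline{W^3}$ are exactly the maps $M^1\otimes M^2\to\D(W^3)$ which satisfy \eqref{H} for $a\in V^+$.

Extend such a map to $W^1\otimes M^2$ by applying Lemma \ref{hom} to the action $Y^1$. As $Y^1$ commutes with $Y^0$, formula \eqref{formula} shows that the extension is still a $V^+$-homomorphism in the second variable. Extend it in that variable in the same way; for the same reason it remains a $V$-homomorphism in the first. Hence restriction is a bijection from $H\fusion{W^1}{W^2}{W^3}$ onto the space of intertwining maps $M^1\otimes M^2\to\overline{W^3}$. On $M^1\otimes M^2$ we have $\Theta F=s_1s_2\,\theta\circ F$. So the restriction of $F$ takes values in $\overline{M^3}$ exactly when $\Theta F=s_1s_2s_3F$.
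\end{proof}

\section{Vertex operator algebras $M(1)^+$ and $V_L^+$}

\subsection{The algebras and their modules}

The constructions in this subsection are those of \cite{FLM,DL}, with the conventions of \cite{ADL}. Let $\h$ be a complex vector space of dimension $d\geq1$ with a nondegenerate symmetric bilinear form. Consider the relations $[h(m),h'(n)]=m(h,h')\delta_{m+n,0}$, with indices in $\Z$ or in $\frac12+\Z$. A \emph{vacuum vector} is one killed by all $h(n)$ with $n>0$. For integral indices we also require that it have a \emph{charge} $\lambda\in\h$, meaning that $h(0)$ acts on it by $(h,\lambda)$.

The Fock space $M(1,\lambda)$ is freely generated by a vacuum vector $e^\lambda$ of charge $\lambda$. The twisted Fock space $M(1)(\theta)$ is freely generated by a vacuum vector $1$. They are modules of twists $0$ and $\frac12$ for $M(1)=M(1,0)$, which is generated by the fields $h(x)=\sum h(n)x^{-n-1}$. The vectors $e^\lambda$ and $1$ have weights $(\lambda,\lambda)/2$ and $d/16$. In both cases put
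\[
E^-(\alpha,x)=\exp\Bigl(\sum_{n>0}\frac{\alpha(-n)}nx^n\Bigr),\qquad
E^+(\alpha,x)=\exp\Bigl(-\sum_{n>0}\frac{\alpha(n)}nx^{-n}\Bigr).
\]

Let $L$ be a positive definite even lattice, $\h=\C\otimes L$, and $L^\circ$ the dual lattice. Fix a bimultiplicative map $\epsilon:L^\circ\times L^\circ\to\C^\times$ such that
\[
\epsilon(\alpha,\beta)=\pm1,\qquad\epsilon(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}\qquad(\alpha,\beta\in L).
\]
Then $\epsilon(\alpha,\beta)=(-1)^{(\alpha,\beta)}\epsilon(\beta,\alpha)$ on $L$. Let $\hat L=\{\pm e_\alpha\mid\alpha\in L\}$ be the group with $e_\alpha e_\beta=\epsilon(\alpha,\beta)e_{\alpha+\beta}$, and let $K=\{e_\alpha^{-1}e_{-\alpha}\mid\alpha\in L\}$. An irreducible $\hat L/K$-module on which $-1$ acts as $-1$ is determined by its central character $\chi$, and is denoted by $T_\chi$.

For $\lambda\in L^\circ$ put $V_{\lambda+L}=\bigoplus_{\gamma\in\lambda+L}M(1,\gamma)$, with $e_\alpha e^\gamma=\epsilon(\alpha,\gamma)e^{\alpha+\gamma}$. Put $V_L^{T_\chi}=M(1)(\theta)\otimes T_\chi$. These are modules of twists $0$ and $\frac12$ for $V_L$. This algebra is generated by $M(1)$ and the $e^\alpha$, $\alpha\in L$, which act by
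\begin{equation}\label{vertex}
Y(e^\alpha,x)=
\begin{cases}
E^-(\alpha,x)E^+(\alpha,x)\,e_\alpha\,x^{\alpha(0)}&\text{on }V_{\lambda+L},\\
2^{-(\alpha,\alpha)}x^{-(\alpha,\alpha)/2}E^-(\alpha,x)E^+(\alpha,x)\,e_\alpha&\text{on }V_L^{T_\chi}.
\end{cases}
\end{equation}

To treat both algebras together, we regard $M(1)$ as the case $L=0$, with $L^\circ=\h$ and a single $T_\chi=\C$. Let $V$ be either algebra. The map $\theta$ anticommutes with all $h(n)$, sends $e^\gamma$ to $e^{-\gamma}$, and fixes $T_\chi$ pointwise. It is an automorphism of $V$, and an involution of $V_L^{T_\chi}$ and of
\[
W_\lambda=\begin{cases}V_{\lambda+L}&\text{if }2\lambda\in L,\\ V_{\lambda+L}\oplus V_{-\lambda+L}&\text{if }2\lambda\notin L.\end{cases}
\]
In the second case $u\mapsto u\pm\theta u$ identifies $V_{\lambda+L}$ with both $W_\lambda^+$ and $W_\lambda^-$ as a $V^+$-module. Section 2 applies with $j=h(-1)\mathbf1$, where $(h,h)=1$.

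\begin{theorem}[\cite{DN1,DN2,DN3,AD}]
The $V^+$-modules $W_\lambda^\pm$ $(\lambda\in L^\circ)$ and $V_L^{T_\chi,\pm}$ are irreducible, and every irreducible $V^+$-module is isomorphic to one of them.
\end{theorem}

We say that these modules are of \emph{untwisted type} and of \emph{twisted type}, respectively. A triple $(\lambda,\mu,\nu)$ is \emph{admissible modulo $L$} if $\lambda\pm\mu\pm\nu\in L$ for some choice of signs. For $L=0$ it is simply called \emph{admissible}.

\subsection{Contragredient modules}\label{reduction}

The algebra $V^+$ is simple and $L(1)V^+_{(1)}=0$, so it is self-dual \cite{L1}. For an irreducible module $M$, \eqref{sym} therefore gives
\begin{equation}\label{dual}
N\fusion{M}{M'}{V^+}=N\fusion{V^+}{M}{M}\neq0.
\end{equation}
By Theorem \ref{extension}(1), a fusion rule vanishes if one or three of its modules are of twisted type. In particular $M$ and $M'$ have the same type.

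If exactly two of $M^1,M^2,M^3$ are of twisted type, then one of the triples
\begin{equation}\label{triples}
(M^1,M^2,M^3),\qquad(M^2,M^1,M^3),\qquad((M^3)',M^1,(M^2)')
\end{equation}
has types (untwisted, twisted, twisted). These triples have the same fusion rule by \eqref{sym}. So Theorem \ref{extension}(2) covers all the remaining cases.

\section{Fusion rules for $M(1)^+$}

\subsection{Construction of intertwining maps}

Here $V=M(1)$. Define vectors in the completed untwisted and twisted Fock spaces by
\[
f_{\gamma,\delta}=E^-(\gamma,1)e^{\gamma+\delta},\qquad f_\gamma=2^{-(\gamma,\gamma)}E^-(\gamma,1)1 .
\]
Then $\theta f_{\gamma,\delta}=f_{-\gamma,-\delta}$ and $\theta f_\gamma=f_{-\gamma}$.

\begin{lemma}\label{vacuum}
{\rm(1)} Let $W$ be a module of the form $\bigoplus_{\nu\in S}M(1,\nu)$, $S\subset\h$. The vectors of $\D(W)$ which are vacuum vectors of charge $\gamma$ for $Y^1$ and of charge $\delta$ for $Y^0$ form the line $\C f_{\gamma,\delta}$ if $\gamma+\delta\in S$, and are zero otherwise.

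{\rm(2)} Let $W=M(1)(\theta)\otimes T$ with $\dim T<\infty$. The vectors of $\D(W)$ which are vacuum vectors of charge $\gamma$ for $Y^1$ and vacuum vectors for $Y^0$ form the space $f_\gamma\otimes T$.
\end{lemma}

\begin{proof}
The conditions on $f$ prescribe principal parts at $0$ and $1$. They say, respectively, that for all $h$ and $w'$
\begin{gather*}
\langle w',h(x)f\rangle-\Bigl(\frac{(h,\gamma)}{x-1}+\frac{(h,\delta)}x\Bigr)\langle w',f\rangle\in\C[x],\\
x^{1/2}\langle w',h(x)f\rangle-\frac{(h,\gamma)}{x-1}\langle w',f\rangle\in\C[x].
\end{gather*}
By Lemma \ref{regular}(1), any $f\in\overline W$ with this property lies in $\D(W)$. Comparing negative powers of $x$, we see that the property is equivalent to
\begin{equation}\label{coherent}
h(n)f=(h,\gamma)f\qquad(n>0),
\end{equation}
together with $h(0)f=(h,\gamma+\delta)f$ in case (1). Equation \eqref{coherent} says that $E^-(-\gamma,1)f$ is killed by all $h(n)$ with $n>0$. These operators act as partial derivatives on a completed Fock space, so the lemma follows.
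\end{proof}

Since Fock spaces are freely generated by their vacuum vectors, we obtain:

\begin{proposition}\label{HM}
The space $H\fusion{M(1,\lambda)}{M(1,\mu)}{M(1,\nu)}$ is a line if $\nu=\lambda+\mu$, and is zero otherwise. The space $H\fusion{M(1,\lambda)}{M(1)(\theta)}{M(1)(\theta)}$ is a line for every $\lambda$. When all charges are zero, $\Theta=1$ on both lines.
\end{proposition}

\subsection{Main theorem}

Recall that here $W_0^\pm=M(1)^\pm$, and $W_\lambda^\pm\cong M(1,\lambda)$ for $\lambda\neq0$.

\begin{theorem}[Abe--Dong--Li]\label{mainM}
Fusion rules among irreducible $M(1)^+$-modules are symmetric in the three modules. The fusion rule is $1$ for the permutations of the following triples, and $0$ for all other triples:

{\rm(i)} $(W_\lambda^{s_1},W_\mu^{s_2},W_\nu^{s_3})$, where $(\lambda,\mu,\nu)$ is admissible, and $s_1s_2s_3=1$ if $\lambda=\mu=0$;

{\rm(ii)} $(W_\lambda^{s_1},M(1)(\theta)^{s_2},M(1)(\theta)^{s_3})$, where $s_1s_2s_3=1$ if $\lambda=0$.
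\end{theorem}

\begin{proof}
We write the count in terms of cosets of $L=0$, so that it can be used again in Section 5. By Proposition \ref{HM}, $H\fusion{W_\lambda}{W_\mu}{W_\nu}$ is a direct sum of lines indexed by the pairs $(A,B)$ with
\[
A\in\{\pm\lambda+L\},\qquad B\in\{\pm\mu+L\},\qquad A+B\in\{\pm\nu+L\}.
\]
Such pairs exist exactly when the triple is admissible. The operator $\Theta$ permutes the lines by $(A,B)\mapsto(-A,-B)$. There is at most one orbit: two orbits would require both $2\lambda,2\mu\notin L$ and $\lambda+\mu\equiv\pm(\lambda-\mu)$ modulo $L$, and these are incompatible.

So for an admissible triple there is one line if $2\lambda,2\mu\in L$. Otherwise there are two lines exchanged by $\Theta$, and each eigenvalue $\pm1$ occurs once. In the twisted case the lines are indexed by $A\in\{\pm\lambda+L\}$, and the same alternative holds according as $2\lambda\in L$ or not. When there is only one line, Proposition \ref{HM} gives the eigenvalue. Theorem \ref{extension}(2) now yields the stated values for triples ordered as in (i) and (ii).

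By (i) and \eqref{dual}, the modules of untwisted type are self-dual. So are the two modules of twisted type, because their lowest weights differ. Symmetry now follows from \eqref{sym}, and the remaining fusion rules vanish by Section \ref{reduction}.
\end{proof}

\section{Fusion rules for $V_L^+$}

\subsection{Main theorem}

Now $V=V_L$. For $\lambda\in L^\circ$, define a central character by $\chi^{(\lambda)}(\pm e_\alpha)=(-1)^{(\alpha,\lambda)}\chi(\pm e_\alpha)$. For $\lambda,\mu\in L^\circ$ with $2\lambda,2\mu\in L$, put, as in \cite{ADL},
\[
\pi_{\lambda,2\mu}=(-1)^{(\lambda,2\mu)}\frac{\epsilon(2\mu,\lambda)}{\epsilon(\lambda,2\mu)},\qquad
c_\chi(\lambda)=(-1)^{(\lambda,2\lambda)}\epsilon(\lambda,2\lambda)\chi(e_{2\lambda}).
\]
The element $e_{2\lambda}$ is central because $(2\lambda,L)\subset2\Z$. Both numbers will turn out to be eigenvalues of $\Theta$, hence signs.

\begin{theorem}[Abe--Dong--Li]\label{mainL}
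Let $L$ be a positive definite even lattice and let $M^1,M^2,M^3$ be irreducible $V_L^+$-modules. Then $N\fusion{M^1}{M^2}{M^3}$ is $1$ in the following cases and $0$ in all others.

{\rm(i)} $(M^1,M^2,M^3)\cong(W_\lambda^{s_1},W_\mu^{s_2},W_\nu^{s_3})$, where $(\lambda,\mu,\nu)$ is admissible modulo $L$, and $s_1s_2s_3=\pi_{\lambda,2\mu}$ if $2\lambda,2\mu\in L$.

{\rm(ii)} One of the triples \eqref{triples} is isomorphic to $\bigl(W_\lambda^{s_1},V_L^{T_\chi,s_2},V_L^{T_{\chi^{(\lambda)}},s_3}\bigr)$, where $s_1s_2s_3=c_\chi(\lambda)$ if $2\lambda\in L$.
\end{theorem}

Writing $W_\lambda^\pm$ as $V_{\lambda+L}^\pm$ for $2\lambda\in L$ and as $V_{\lambda+L}$ otherwise, and sorting by $M^1$, gives the five lists of \cite[Theorem 5.1]{ADL}.

To prove the theorem we must decide which $M(1)$-homomorphisms respect $V_L$. Let $w$ be a vacuum vector in any weak module, and let $\alpha\in L$. If the twist is $0$ and $w$ has charge $\gamma$, define $e_\alpha w$ to be the coefficient of $x^{(\alpha,\gamma)}$ in $Y(e^\alpha,x)w$. If the twist is $\frac12$, define it to be $2^{(\alpha,\alpha)}$ times the coefficient of $x^{-(\alpha,\alpha)/2}$. This agrees with \eqref{vertex}.

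\begin{lemma}\label{criterion}
Let $M$ be $V_{\lambda+L}$ or $V_L^{T_\chi}$, and let $Z$ be a weak module of the same twist. An $M(1)$-homomorphism $\phi:M\to Z$ is a $V_L$-homomorphism if and only if it commutes with all $e_\alpha$ on vacuum vectors.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, put $\Delta(x)=Y(e^\alpha,x)\phi-\phi Y(e^\alpha,x)$. Then $[h(n),\Delta(x)]=(h,\alpha)x^n\Delta(x)$, so it suffices to show that $\Delta(x)w=0$ for each vacuum vector $w$.

Otherwise let $w_0x^m$ be the lowest nonzero term of $\Delta(x)w$. The same commutator shows that $w_0$ is a vacuum vector, of charge $\gamma+\alpha$ if $w$ has charge $\gamma$. Its weight is therefore $(\gamma+\alpha,\gamma+\alpha)/2$, or $d/16$ in the twisted case. On the other hand, its weight exceeds that of $w$ by $(\alpha,\alpha)/2+m$. Thus $m=(\alpha,\gamma)$, or $m=-(\alpha,\alpha)/2$ in the twisted case. This coefficient vanishes by hypothesis, a contradiction.
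\end{proof}

Write $e_\alpha^{(1)}$ and $e_\alpha^{(0)}$ for these operators on $\D(W^3)$, with respect to $Y^1$ and $Y^0$. Suppose that $F:W^1\otimes W^2\to\D(W^3)$ satisfies \eqref{H} for $a\in M(1)$. The two actions commute, and $W^1,W^2$ are generated over $M(1)$ by vacuum vectors. So by Lemma \ref{criterion}, $F$ belongs to $H\fusion{W^1}{W^2}{W^3}$ if and only if
\begin{equation}\label{test}
F(e_\alpha u\otimes v)=e_\alpha^{(1)}F(u\otimes v),\qquad F(u\otimes e_\alpha v)=e_\alpha^{(0)}F(u\otimes v)
\end{equation}
for all $\alpha\in L$ and all vacuum vectors $u,v$.

\subsection{Modules of untwisted type}

The dimension in the next proposition is that of \cite[Proposition 12.8]{DL}.

\begin{proposition}\label{HL}
The space $H\fusion{V_{\lambda+L}}{V_{\mu+L}}{V_{\nu+L}}$ is a line if $\nu\in\lambda+\mu+L$, and is zero otherwise. If $2\lambda,2\mu\in L$, then $\Theta=\pi_{\lambda,2\mu}$ on this line.
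\end{proposition}

\begin{proof}
By Lemma \ref{vacuum}(1) we may assume that $\nu=\lambda+\mu$. For $\gamma\in\lambda+L$ and $\delta\in\mu+L$, \eqref{vertex} and \eqref{coherent} give
\[
Y(e^\alpha,x)f_{\gamma,\delta}=\epsilon(\alpha,\gamma+\delta)\,(x-1)^{(\alpha,\gamma)}x^{(\alpha,\delta)}E^-(\alpha,x)f_{\gamma,\delta+\alpha}.
\]
So $f_{\gamma,\delta}$ is regular for the $e^\alpha$, and hence for all of $V_L$ by Lemma \ref{regular}(1). The leading terms at $1$ and $0$ are
\begin{align*}
e_\alpha^{(1)}f_{\gamma,\delta}&=\epsilon(\alpha,\gamma+\delta)f_{\gamma+\alpha,\delta},\\
e_\alpha^{(0)}f_{\gamma,\delta}&=(-1)^{(\alpha,\gamma)}\epsilon(\alpha,\gamma+\delta)f_{\gamma,\delta+\alpha}.
\end{align*}
By Lemma \ref{vacuum}(1), the maps satisfying \eqref{H} for $M(1)$ are given by $F(e^\gamma\otimes e^\delta)=n(\gamma,\delta)f_{\gamma,\delta}$ with arbitrary scalars $n(\gamma,\delta)$. Conditions \eqref{test} read
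\[
n(\gamma+\alpha,\delta)=\epsilon(\alpha,\delta)\,n(\gamma,\delta),\qquad
n(\gamma,\delta+\alpha)=(-1)^{(\alpha,\gamma)}\epsilon(\alpha,\gamma)\,n(\gamma,\delta).
\]
They force
\[
n(\lambda+\alpha,\mu+\beta)=\epsilon(\alpha,\mu+\beta)(-1)^{(\beta,\lambda)}\epsilon(\beta,\lambda)\,n(\lambda,\mu)\qquad(\alpha,\beta\in L).
\]
This is a solution for every value of $n(\lambda,\mu)$, since $\epsilon(\alpha,\beta)=(-1)^{(\alpha,\beta)}\epsilon(\beta,\alpha)$ on $L$.

If $2\lambda,2\mu\in L$, then $\Theta$ replaces $n(\gamma,\delta)$ by $n(-\gamma,-\delta)$. Taking $\alpha=-2\lambda$ and $\beta=-2\mu$ gives the eigenvalue $\pi_{\lambda,2\mu}^{-1}$. It equals $\pi_{\lambda,2\mu}$ because $\Theta^2=1$.
\end{proof}

\subsection{Modules of twisted type}

\begin{proposition}\label{HT}
The space $H\fusion{V_{\lambda+L}}{V_L^{T_\chi}}{V_L^{T_\psi}}$ is a line if $\psi=\chi^{(\lambda)}$, and is zero otherwise. If $2\lambda\in L$, then $\Theta=c_\chi(\lambda)$ on this line.
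\end{proposition}

\begin{proof}
Summing over $n=\frac12,\frac32,\dots$, we have
\[
\exp\Bigl(-\sum_n\frac{x^{-n}}n\Bigr)=\frac{x^{1/2}-1}{x^{1/2}+1}=\frac{x-1}{(x^{1/2}+1)^2}=:g(x).
\]
This is a unit of $R$. It equals $-1$ at $x=0$ and has leading term $(x-1)/4$ at $x=1$. For $\gamma\in\lambda+L$ and $t\in T_\psi$, \eqref{vertex} and \eqref{coherent} give
\[
Y(e^\alpha,x)(f_\gamma\otimes t)=2^{-(\alpha,\alpha)}x^{-(\alpha,\alpha)/2}g(x)^{(\alpha,\gamma)}E^-(\alpha,x)f_\gamma\otimes e_\alpha t.
\]
As before, $f_\gamma\otimes t$ is regular for all of $V_L$, and the leading terms are
\[
e_\alpha^{(1)}(f_\gamma\otimes t)=f_{\gamma+\alpha}\otimes e_\alpha t,\qquad
e_\alpha^{(0)}(f_\gamma\otimes t)=(-1)^{(\alpha,\gamma)}f_\gamma\otimes e_\alpha t.
\]
By Lemma \ref{vacuum}(2), the maps satisfying \eqref{H} for $M(1)$ are given on vacuum vectors by $F(e^\gamma\otimes t)=f_\gamma\otimes\eta_\gamma t$, $t\in T_\chi$, with arbitrary $\eta_\gamma\in\Hom(T_\chi,T_\psi)$. Conditions \eqref{test} read
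\begin{equation}\label{eta}
\epsilon(\alpha,\gamma)\,\eta_{\gamma+\alpha}=e_\alpha\eta_\gamma=(-1)^{(\alpha,\gamma)}\eta_\gamma e_\alpha .
\end{equation}
(These relations also underlie the construction in \cite[Section 5.3]{ADL}.) They force $\eta_{\lambda+\beta}=\epsilon(\beta,\lambda)^{-1}e_\beta\eta_\lambda$ for $\beta\in L$. By the multiplication rule of $\hat L$, this family satisfies the first equality, and it satisfies the second exactly when
\[
e_\alpha\eta_\lambda=(-1)^{(\alpha,\lambda)}\eta_\lambda e_\alpha\qquad(\alpha\in L).
\]
The operators $(-1)^{(\alpha,\lambda)}e_\alpha$ make $T_\chi$ an irreducible $\hat L/K$-module with central character $\chi^{(\lambda)}$. Schur's lemma now gives the first assertion.

If $2\lambda\in L$, then $\Theta$ replaces $\eta_\gamma$ by $\eta_{-\gamma}$. Taking $\alpha=2\lambda$ and $\gamma=-\lambda$ in \eqref{eta} gives $\eta_\lambda=c_\chi(\lambda)\eta_{-\lambda}$. This is the second assertion.
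\end{proof}

\begin{proof}[Proof of Theorem \ref{mainL}]
By Section \ref{reduction} we need only consider the triples $(W_\lambda^{s_1},W_\mu^{s_2},W_\nu^{s_3})$ and $(W_\lambda^{s_1},V_L^{T_\chi,s_2},V_L^{T_\psi,s_3})$. Use the count in the proof of Theorem \ref{mainM}, with Propositions \ref{HL} and \ref{HT} in place of Proposition \ref{HM}, and note that $\chi^{(-\lambda)}=\chi^{(\lambda)}$. The space $H$ is nonzero exactly when $(\lambda,\mu,\nu)$ is admissible modulo $L$, respectively when $\psi=\chi^{(\lambda)}$. It is then a line with eigenvalue $\pi_{\lambda,2\mu}$ if $2\lambda,2\mu\in L$, respectively with eigenvalue $c_\chi(\lambda)$ if $2\lambda\in L$. Otherwise each eigenvalue $\pm1$ occurs once. Theorem \ref{extension}(2) completes the proof.
\end{proof}

\begin{remark}
The contragredients in \eqref{triples} can be made explicit. By \eqref{dual} and Theorem \ref{mainL}(i), $W_\lambda^\pm$ is self-dual unless $2\lambda\in L$ and $2(\lambda,\lambda)$ is odd, in which case its contragredient is $W_\lambda^\mp$. The contragredient of $V_L^{T_\chi}$ is a twisted module \cite{X}, equal to $M(1)(\theta)\otimes T_\chi^*$ over $M(1)$. As $e^\alpha$ is primary of weight $(\alpha,\alpha)/2$, the operator $e_\alpha$ acts on $T_\chi^*$ as $(-1)^{(\alpha,\alpha)/2}$ times its transpose. Lemma \ref{criterion} then gives $(V_L^{T_\chi,\pm})'\cong V_L^{T_{\chi'},\pm}$, where $\chi'(e_\alpha)=(-1)^{(\alpha,\alpha)/2}\chi(e_\alpha)$, in agreement with \cite{ADL}.
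\end{remark}

\end{document}
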